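# Phase engineering of entangled number states in arbitrarily many wells: The optimal preparation time scales as ln(NM)/(UN)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how quickly a condensate of $N$ atoms can be turned into a NOON state spread over $M$ wells. The system is a Bose-Hubbard ring with a fixed on-site interaction $U$, controlled by fast phase imprints and fast changes of a common barrier height. For all $N,M\ge2$, fidelity $1-\varepsilon$ can be reached in a time of order $\ln(NM/\varepsilon)/(UN)$, with arbitrary amplitudes for the $M$ branches. The protocol uses auxiliary wells, whose number at fixed accuracy is $M$ times a polylogarithmic factor. For equal amplitudes, we prove that every protocol needs a time of order $\ln(NM)/(UN)$. The logarithms of the atom number and the well number therefore add, whereas they multiply in a cascade of two-way splittings. The construction rests on an exact many-body solution in which the center of mass is squeezed while the relative motion stays in its ground state.

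## I. Introduction

Superpositions in which many atoms jointly occupy one of several distinct modes test quantum mechanics at large scales, and they allow interferometry at the Heisenberg limit. With two modes these are the NOON states, the bosonic form of the Greenberger-Horne-Zeilinger (GHZ) state. With $M$ wells they read

$$
|\Psi_c\rangle=c_1|N,0,\dots,0\rangle+c_2|0,N,\dots,0\rangle+\dots+c_M|0,\dots,0,N\rangle ,
\tag{1}
$$

and they are a resource for estimating several phases at once [1]. Loss of a single atom destroys their coherence, so the preparation time matters.

In a double well, a condensate placed at an unstable fixed point splits into a cat-like state [2,3]. Leung, Mahmud and Reinhardt [4] carried this idea to rings, using phase imprints and barrier ramps. Their simulations gave approximations to Eq. (1) for small atom numbers in three and four wells. With more atoms, or with eight wells, they obtained states with alternating populations instead.

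Later multimode schemes use resonant driving [5], chaos-assisted tunneling [6] or counterdiabatic driving [7], and are supported by effective models and numerics. One-axis twisting gives an exact two-mode state [8], and cross-Kerr gates can be cascaded to reach more modes [9], but each such step takes a time of order $1/U$.

The best time bounds concern two branches. They hold for qubits with bounded all-to-all couplings and unrestricted one-body fields. Yin gave an $\Omega(\ln N/N)$ lower bound for GHZ encoding and a numerically accurate protocol of duration $O(\ln^2N/N)$ [10]; see also [11]. Shou, Mooney, Upadhyaya and Gorshkov [12] proved that time $O(\ln N/N)$ suffices, with infidelity $O((\ln\ln N)^3/\ln^4N)$. Even at this optimal speed, a binary tree of splittings would need a time of order $\ln M\ln N/(UN)$ to produce Eq. (1). To our knowledge, the optimal dependence on $M$ has not been determined.

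We determine it here. Set $\hbar=1$, assume all $c_k\neq0$, and write $w_k=|c_k|^2$ and $w=\max_k w_k$. The initial state is any pure condensate, and fidelity means squared overlap with $\Psi_c$. Throughout, $C$ and $C'$ denote positive universal constants that may change from line to line.

**Theorem.** *Let $N,M\ge2$ and $0<\varepsilon<1$.*

*(a) On any ring of $L\ge CM\varepsilon^{-3/2}\ln^4(NM/\varepsilon)$ wells, a finite sequence of phase imprints and barrier pulses reaches fidelity at least $1-\varepsilon$ in time*

$$
T\le\frac{20}{UN}\,\ln\frac{300\,NM^2w\,\ln N}{\varepsilon^3}.
\tag{2}
$$

*(b) For any number of wells and any one-body controls, reaching a fidelity $F>w$ requires*

$$
T\ge\frac{1}{2U(N-1)}\,\ln\frac{NF(\sqrt F-\sqrt w)^2}{4w}.
\tag{3}
$$

For the balanced state, $w=1/M$, and for $\varepsilon\le0.1$, the optimal time therefore obeys

$$
\frac12\ln\frac{NM}{80}\;\le\;UN\,T_{\rm opt}\;\le\;20\ln\frac{300\,NM\ln N}{\varepsilon^3}.
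\tag{4}
$$

Thus $T_{\rm opt}=\Theta(\ln(NM)/(UN))$, with no restriction on the relative size of $N$ and $M$. This remains true when $\varepsilon$ is any fixed inverse power of $NM$. In particular, polynomially many branches can be made in the same order of time as two.

Section II defines the model and the effective interactions that the controls provide. Section III gives the exact squeezing solution, and Sec. IV uses it to create all branches at once. Section V transfers the protocol to a finite ring and proves the lower bound. Section VI concludes.

## II. Methods

We consider $N$ bosons on a ring of $L$ wells, with Hamiltonian

$$
H(t)=-J(t)\sum_x(a_x^\dagger a_{x+1}+{\rm h.c.})+\sum_x\mu_x(t)\,n_x+\frac U2\sum_xn_x(n_x-1).
\tag{5}
$$

The interaction $U>0$ is uniform and always on. The tunneling $J\ge0$ and the offsets $\mu_x$ are piecewise constant. As in [10,12], the one-body terms have no amplitude bound. The target occupies $M$ of the wells and leaves the others empty. In first quantization,

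$$
H=\sum_ih_i(t)+U\sum_{i<j}P_{ij},\qquad P=\sum_x|x,x\rangle\langle x,x| .
\tag{6}
$$

The offsets supply all diagonal one-body generators. A double commutator of the hopping matrix with two adjacent offsets isolates a single bond. The controls therefore generate the Lie algebra $\mathfrak u(L)$, and every one-body unitary $g$ is a finite product of imprints and tunneling pulses. Negative tunneling times are approximated by positive ones, by recurrence.

Raising the amplitudes compresses this sequence into an arbitrarily short time $\Delta t$, during which the interaction causes an error of at most $UN^2\Delta t/2$. Hence $g^{\otimes N}$ can be applied as quickly and as accurately as we wish.

These pulses reshape the interaction. A *Parseval frame* of a Hilbert space is a family $\mathcal F$ of vectors with $\sum_{\xi\in\mathcal F}|\xi\rangle\langle\xi|=1$. Define

$$
P_{\mathcal F}=\sum_{\xi\in\mathcal F}|\xi\otimes\xi\rangle\langle\xi\otimes\xi| .
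$$

Let $\mathcal G$ be a subfamily and $B=\sum_{\xi\in\mathcal G}|\xi\rangle\langle\xi|$. Then $0\le P_{\mathcal G}\le B\otimes1\le1$, so every unit vector $\phi$ satisfies

$$
\|P_{\mathcal G}\,\phi\otimes\phi\|\le\|B^{1/2}\phi\| .
\tag{7}
$$

The next statement is a form of average Hamiltonian theory [13].

**Lemma 1.** *Let $W\subset\mathbb C^L$ be a subspace and $h$ a Hermitian operator on $W$. Let $V$ be an average of operators $P_{\mathcal F}$ over Parseval frames of $W$ with at most $L$ vectors. Then evolution for time $t$ under $\sum_ih_i+U\sum_{i<j}V_{ij}$ on $W^{\otimes N}$ can be approximated arbitrarily well by Eq. (5), in a time arbitrarily close to $t$.*

*Proof.* Let $Q$ project onto $W$. For a frame $\{\xi_x\}$, the map $\phi\mapsto\sum_x\langle\xi_x|\phi\rangle|x\rangle$ is an isometry on $W$. Extend it to a unitary $g$. Free evolution between the pulses $g$ and $g^\dagger$ has pair interaction $P^g=(g\otimes g)^\dagger P(g\otimes g)$, and $Q^{\otimes2}P^gQ^{\otimes2}=P_{\mathcal F}$.

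Now replace $g$ by $g[Q+\omega(1-Q)]$ and average over the three cube roots of unity $\omega$. This removes all matrix elements between $W\otimes W$ and its complement, and leaves $P_{\mathcal F}$ on $W\otimes W$. In finite dimension the average over frames can be approximated by a finite one. The Trotter formula, with $h$ inserted as fast pulses, completes the proof. ∎

## III. Center-of-mass squeezing of the condensate

We first work in the one-atom space $L^2(\mathbb R)$, with $[x,p]=i$. This is an abstract oscillator, which Sec. V will encode in finitely many wells. Its eigenstates are $|n\rangle$, and its ground state is $\phi(x)=\pi^{-1/4}e^{-x^2/2}$. The dilation generator $K=(xp+px)/2$ satisfies $K|0\rangle=(i/\sqrt2)|2\rangle$.

Let $X=N^{-1}\sum_ix_i$ be the center of mass and $\rho_i=x_i-X$ the relative coordinates. The volume element is $\sqrt N\,dX\,d\rho$. Define the normalized states

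$$
\Psi_\sigma=N^{-1/4}f_\sigma(X)\,\Phi(\rho),\qquad
f_\sigma(X)=\frac{e^{-X^2/4\sigma^2}}{(2\pi\sigma^2)^{1/4}},\qquad
\Phi(\rho)=\frac{e^{-|\rho|^2/2}}{\pi^{(N-1)/4}} .
\tag{8}
$$

At $\sigma_0=(2N)^{-1/2}$, this is the condensate $\phi^{\otimes N}$. For large $\sigma$ it is a compact cloud whose position is widely delocalized.

For quadratic interactions the center of mass separates exactly, as in Kohn's theorem [14]. Such interactions are unbounded, so Lemma 1 cannot supply them. However, in $\Psi_\sigma$ the coordinate $r=(x_i-x_j)/\sqrt2$ of every pair is exactly in the state $|0\rangle$. As with Haldane's pseudopotentials [15], we may describe the interaction by its action on relative-motion states, and here only its action on $|0\rangle$ matters.

**Lemma 2.** *For every $|\lambda|\le1/20$ there is an average $V^\lambda$ of operators $P_{\mathcal F}$, over Parseval frames of $L^2(\mathbb R)$, such that*

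$$
H_\lambda=UN\lambda\sum_iK_i+U\sum_{i<j}V^\lambda_{ij}
\tag{9}
$$

*has the exact solutions $e^{-iE_0t}\Psi_{\sigma(t)}$ with $\sigma(t)=\sigma(0)e^{UN\lambda t}$. The constant $E_0$ does not depend on $\lambda$ or $\sigma$.*

*Proof. The frames.* We use the construction of Daubechies, Grossmann and Meyer [16]. Let $\nu(t)$ equal $0$ for $t\le0$, equal $1$ for $t\ge1$, and equal $e^{-1/t}/(e^{-1/t}+e^{-1/(1-t)})$ in between. Put $a=\sqrt2$, take $0<\zeta<a/2$, and set $b=a+2\zeta$. The window

$$
\chi(x)=\sin\left[\frac\pi2\,\nu\!\left(\frac12+\frac{a/2-|x|}{2\zeta}\right)\right]
$$

is supported in an interval of length $b$ and obeys $\sum_{m\in\mathbb Z}\chi(x-ma)^2=1$. Parseval's identity on each such interval shows that the vectors

$$
\xi_z(x)=b^{-1/2}\chi(x-z_1)e^{iz_2x}
\tag{10}
$$

form a Parseval frame when $z$ runs over any translate of the lattice $a\mathbb Z\times(2\pi/b)\mathbb Z$.

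*Average over translations.* Averaging $P_{\mathcal F}$ over these translates replaces the lattice sum by $(b/2\pi a)\int d^2z$. Use the pair coordinates $s=(x_1+x_2)/\sqrt2$ and $r=(x_1-x_2)/\sqrt2$. The integral over $z_2$ gives $2\pi\delta(s-s')/\sqrt2$. The average is therefore $1_s\otimes v$, with kernel

$$
v(r,r')=\frac1{\sqrt2\,ab}\int dq\;\chi\big(q+\tfrac r{\sqrt2}\big)\chi\big(q-\tfrac r{\sqrt2}\big)\chi\big(q+\tfrac{r'}{\sqrt2}\big)\chi\big(q-\tfrac{r'}{\sqrt2}\big).
\tag{11}
$$

Write $v_{n0}=\langle n|v|0\rangle$. We need a lower bound on $|v_{20}|$. As $\zeta\to0$ the window becomes a box, and the kernel converges boundedly to

$$
\frac12\int_0^1du\;\mathbf 1_{|r|<u}\,\mathbf 1_{|r'|<u}.
$$

Let $G(u)=\int_{-u}^ue^{-r^2/2}dr$. Integration by parts gives $\int_{-u}^u(2r^2-1)e^{-r^2/2}dr=G-2uG'$, so

$$
\lim_{\zeta\to0}v_{20}=\frac1{2\sqrt{2\pi}}\int_0^1\left[G^2-u\,(G^2)'\right]du .
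$$

Writing $G^2$ as an integral over a square gives

$$
G^2=8\int_0^1\frac{1-e^{-u^2(1+t^2)/2}}{1+t^2}\,dt=4\sum_{j\ge1}(-1)^{j-1}\gamma_ju^{2j},\qquad
\gamma_j=\frac{2^{1-j}}{j!}\int_0^1(1+t^2)^{j-1}dt .
$$

The first four $\gamma_j$ are $1,\frac13,\frac7{90},\frac1{70}$, and $\gamma_{j+1}\le\gamma_j/(j+1)$. The numbers $\gamma_j(2j-1)/(2j+1)$ therefore decrease, and

$$
-\lim_{\zeta\to0}v_{20}=\sqrt{\frac2\pi}\left(\frac13-\frac15+\frac1{18}-\frac1{90}+\cdots\right)>\sqrt{\frac2\pi}\,\frac8{45}>\frac{\sqrt2}{10}.
\tag{12}
$$

The last step uses $\sqrt\pi<16/9$. We fix, once and for all, a $\zeta>0$ for which $v_{20}<-\sqrt2/10$.

*Average over rotations.* Apply the oscillator rotation $R_\theta=\sum_ne^{-in\theta}|n\rangle\langle n|$ to every frame vector. On a pair, $R_\theta\otimes R_\theta$ rotates the $s$ and $r$ oscillators separately. Average over $\theta$ with density $(1-\kappa\sin2\theta)/2\pi$, where $\kappa=2\sqrt2\lambda/|v_{20}|$. This is a probability density because $|\kappa|\le1$.

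The result is $V^\lambda=1_s\otimes\bar v$. Only the harmonics $n=0$ and $n=2$ survive in $\bar v|0\rangle$:

$$
\bar v|0\rangle=v_{00}|0\rangle+\tfrac i2\kappa v_{20}|2\rangle=(v_{00}-2\lambda K)|0\rangle .
\tag{13}
$$

*The many-body solution.* Let $K_{ij}$ and $K_X$ generate dilations of $(x_i-x_j)/\sqrt2$ and of $X$. By Eq. (13), $V^\lambda_{ij}\Psi_\sigma=(v_{00}-2\lambda K_{ij})\Psi_\sigma$. Expanding $\sum_{i<j}(x_i-x_j)(p_i-p_j)$ gives

$$
\sum_{i<j}K_{ij}=\frac N2\Big(\sum_iK_i-K_X\Big).
$$

The one-body terms in Eq. (9) cancel against this sum, leaving

$$
H_\lambda\Psi_\sigma=(E_0+UN\lambda K_X)\Psi_\sigma,\qquad E_0=\tfrac12UN(N-1)v_{00}.
$$

Since $K_Xf_\sigma=i\sigma\partial_\sigma f_\sigma$, the lemma follows. ∎

No mean-field approximation has been made. The exponential stretching holds for every $N$ and for all times.

## IV. Entangled number states in two and in multiple wells

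Consider two branches first. Stretch the center of mass, and cut the line into slices much longer than the cloud but much shorter than $\sigma$. Join the even slices into one line and the odd slices into another. This is a one-body operation. Because the cloud rarely straddles a cut, all atoms go to the same line. Each line carries nearly the original Gaussian, at half the width. Contracting both Gaussians to width $\sigma_0$ gives a NOON state.

Splitting a bound cloud as a whole is the idea behind cat states of bright solitons [17,18], and exponential expansion of a center of mass was proposed in [19]. For equal weights, our slicing map is the modular decomposition of an oscillator into a qudit and another oscillator [20,21]. It is useful here because it makes any number of branches in one step.

For general $M$, fix a period $\ell$. Divide each cell $[m\ell,(m+1)\ell)$ into consecutive intervals $I_{m,1},\dots,I_{m,M}$ of lengths $w_1\ell,\dots,w_M\ell$. Take $M$ copies of the real line, which we call lanes. Translate $I_{m,k}$ onto $[mw_k\ell,(m+1)w_k\ell)$ in lane $k$. This defines a one-body unitary

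$$
S:L^2(\mathbb R)\to\bigoplus_{k=1}^ML^2(\mathbb R).
$$

A superscript $(k)$ will denote a state in lane $k$.

**Lemma 3.** *Let $\sigma\ge\ell$, $\sigma_k=\max(w_k\sigma,\sigma_0)$ and $\Omega=\sum_k\sqrt{w_k}\,\Psi^{(k)}_{\sigma_k}$. Then*

$$
\langle\Omega|S^{\otimes N}|\Psi_\sigma\rangle\ge1-\frac{3M\sqrt{\ln N}}{\ell}-\frac{\ell^2}{8\sigma^2}.
\tag{14}
$$

*Proof.* Write $f=f_\sigma$. Since $f^2$ is unimodal, every $y$ satisfies

$$
\sum_mf(y+m\ell)^2\le\frac1\ell+\frac1{\sqrt{2\pi}\,\sigma}\le\frac3{2\ell}.
\tag{15}
$$

For $X\in I_{m,k}$, let $Y$ be its image in lane $k$ and put $\tilde X=Y/w_k$. Then $X$ and $\tilde X$ lie in the same cell, and $\sqrt{w_k}\,f_{w_k\sigma}(Y)=f(\tilde X)$. Define

$$
o_k=\sum_m\int_{I_{m,k}}f(X)f(\tilde X)\,dX .
$$

We have $\int f(\tilde X)^2dX=\sum_kw_k=1$. Within a cell, $|f(X)-f(\tilde X)|^2\le\ell\int_{\rm cell}f'^2$. Hence

$$
\sum_ko_k=1-\frac12\int|f(X)-f(\tilde X)|^2dX\ge1-\frac{\ell^2}2\|f'\|^2=1-\frac{\ell^2}{8\sigma^2}.
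\tag{16}
$$

It remains to show that lane $k$ contributes at least $o_k-3\sqrt{\ln N}/\ell$ to the overlap.

Suppose first that $\sigma_k=w_k\sigma$. All the wave functions are nonnegative, so we may keep only configurations in which every atom lies in one interval $I_{m,k}$. On these, $S$ is a rigid translation and preserves $\rho$. Their contribution is the integral of $f(X)f(\tilde X)\Phi(\rho)^2$ with respect to $dX\,d\rho$.

Fix $\rho$ and let $d=\max_i\rho_i-\min_i\rho_i$. The discarded values of $X$ in $\bigcup_mI_{m,k}$ form an $\ell$-periodic set of length at most $d$ per period. Using $2f(X)f(\tilde X)\le f(X)^2+f(\tilde X)^2$ and Eq. (15), they remove at most $3d/2\ell$ from $o_k$. Under $\Phi^2$, the variable $d$ is the range of $N$ independent Gaussians of variance $1/2$. Its mean is at most $2\sqrt{\ln N}$, which proves the claim in this case.

Otherwise $w_k<\sigma_0/\sigma\le1/2\ell$. Equation (15) then gives $o_k\le3w_k/2<3/4\ell$. The claimed lower bound is negative, so it holds by nonnegativity. ∎

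Now choose

$$
\ell=\frac{12M\sqrt{\ln N}}\varepsilon,\qquad\bar\sigma=\frac\ell{\sqrt\varepsilon}.
\tag{17}
$$

The protocol has three steps.

1. Stretch from $\sigma_0$ to $\bar\sigma$ with $\lambda=1/20$. This takes time $T_1=(20/UN)\ln(\bar\sigma/\sigma_0)$.
2. Apply $S$. By Lemma 3, the overlap with $\Omega$ is at least $1-3\varepsilon/8$.
3. Contract all lanes simultaneously for a time $T_3=(20/UN)\ln(w\bar\sigma/\sigma_0)$. In lane $k$ use $\lambda_k=-\ln(\sigma_k/\sigma_0)/(UNT_3)$, which lies in $[-1/20,0]$.

Step 3 does not slow down as $M$ grows. A union of Parseval frames of the lanes is a Parseval frame of their direct sum, and each branch has all $N$ atoms in one lane.

By Lemma 2, step 3 maps $\Omega$ to $\sum_k\sqrt{w_k}\,(\phi^{(k)})^{\otimes N}$, up to the common phase $e^{-iE_0T_3}$. The orbitals $\phi^{(k)}$ are orthonormal, so this is Eq. (1) up to a one-body unitary. The total time is

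$$
T_1+T_3=\frac{20}{UN}\ln(2Nw\bar\sigma^2)=\frac{20}{UN}\ln\frac{288\,NM^2w\ln N}{\varepsilon^3}.
\tag{18}
$$

## V. Large entangled number states on a finite ring

Section V A reduces each lane to finitely many modes, and Sec. V B completes the proof of part (a) of the theorem. Section V C proves part (b).

### A. Reduction to finitely many wells

Consider one lane in which the width stays between $\sigma_0$ and $\sigma_*\le\bar\sigma$. Let $\phi_{y,n}$ be the $n$th oscillator state centered at $y$, and write $\phi_y=\phi_{y,0}$. A Gaussian convolution gives

$$
\Psi_\sigma=\sqrt{\sigma/\sigma_0}\;\mathbb E_y\,\phi_y^{\otimes N},
\tag{19}
$$

where $y$ is a centered Gaussian variable of variance $2(\sigma^2-\sigma_0^2)$. This reduces the truncation error to estimates for one and two atoms.

Take $0<\eta<1/e$, and put $\Lambda=\ln(1/\eta)$ and $y_*=2\sigma_*\sqrt\Lambda$. Then $|y|>y_*$ has probability at most $2\eta$.

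*The subspace.* Let $W$ be spanned by the $\phi_{m,n}$ with integer $|m|\le y_*+1$ and $n\le C\Lambda$, and let $Q$ project onto it. For $|y-m|\le1/2$ and $n\le2$, the overlaps $\langle\phi_{m,n'}|\phi_{y,n}\rangle$ decay faster than exponentially in $n'$, uniformly in $y$. For a suitable $C$, therefore,

$$
\|(1-Q)\phi_{y,n}\|\le\eta\qquad(|y|\le y_*,\ n\le2).
\tag{20}
$$

*The frames.* The fixed window $\chi$ has compact support and belongs to the Gevrey class of order two. Its Fourier transform consequently obeys $|\hat\chi(p)|\le Ce^{-C'\sqrt{|p|}}$ [22]. The state $R_\theta^\dagger\phi_y$ is a coherent state; call its phase-space center $z_y$. Estimating the overlap in the position representation and in the momentum representation gives

$$
|\langle R_\theta\xi_z|\phi_y\rangle|\le Ce^{-C'\sqrt{|z-z_y|}} .
$$

In each frame $\mathcal F$ used in Lemma 2, keep the vectors whose labels lie within distance $C\Lambda^2$ of the segment $\{z_y:|y|\le y_*\}$. Let $B$ be the sum of $|\xi\rangle\langle\xi|$ over the discarded vectors. Summing the last estimate gives $\|B^{1/2}\phi_y\|\le\eta$ for $|y|\le y_*$.

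Let $\mathcal F'$ consist of $Q\xi$ for each kept vector, together with $(QBQ)^{1/2}e_j$ for an orthonormal basis $\{e_j\}$ of $W$. This is exactly a Parseval frame of $W$, because $Q(1-B)Q+QBQ=Q$. Its size satisfies

$$
\dim W\le|\mathcal F'|\le C(\sigma_*\Lambda^{5/2}+\Lambda^4).
\tag{21}
$$

For $|y|\le y_*$, Eqs. (7) and (20) give

$$
\|(P_{\mathcal F'}-Q^{\otimes2}P_{\mathcal F})\,\phi_y\otimes\phi_y\|\le5\eta .
$$

Here projecting the input of the kept terms costs $2\eta$, the discarded vectors cost $\eta$, and the added vectors cost $\|B^{1/2}Q\phi_y\|\le2\eta$.

Let $V'$ be the average of $P_{\mathcal F'}$ with the weights of Lemma 2. By Eq. (13), $V^\lambda\phi_y\otimes\phi_y$ is a combination of $\phi_{y,n}\otimes\phi_{y,n'}$ with $n+n'\le2$ and bounded coefficients. It lies within $C\eta$ of $W\otimes W$, so

$$
\|(V'-V^\lambda)\,\phi_y\otimes\phi_y\|\le C\eta\qquad(|y|\le y_*).
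\tag{22}
$$

*The one-body term.* Put $K'=QK\mathbf 1_{|K|\le\eta^{-1/2}}Q$. We have $K\phi_y=(i/\sqrt2)(\phi_{y,2}+y\phi_{y,1})$ and $\|K^2\phi_y\|\le C(1+|y|)^2$. For $|y|\le y_*$ it follows that

$$
\|(K'-K)\phi_y\|\le\eta^{1/2}+\eta^{1/2}\|K^2\phi_y\|+\|(1-Q)K\phi_y\|\le C(1+y_*)^2\eta^{1/2}.
\tag{23}
$$

*The evolution.* Let $H'$ be Eq. (9) with $K$ and $V^\lambda$ replaced by $K'$ and $V'$. It is bounded, preserves $W^{\otimes N}$, and has the form required by Lemma 1.

For $|y|>y_*$ we use the crude bound $\|(H'-H_\lambda)\phi_y^{\otimes N}\|\le CUN^2(\eta^{-1/2}+|y|)$. Inserting this and Eqs. (22) and (23) into Eq. (19) gives

$$
\|(H'-H_\lambda)\Psi_\sigma\|\le CUN^2\sqrt{\sigma_*/\sigma_0}\;(1+y_*)^2\eta^{1/2}.
$$

Each stage lasts at most $T_1$. By Duhamel's formula, evolution under $H'$, forward or backward in time, follows the solution of Lemma 2 with a norm error of at most

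$$
\delta=CN\sqrt{\bar\sigma/\sigma_0}\;\ln(\bar\sigma/\sigma_0)\;\bar\sigma^2\Lambda\,\eta^{1/2}.
\tag{24}
$$

The coefficient of $\Lambda\eta^{1/2}$ is bounded by a fixed power of $NM/\varepsilon$. Choosing $\eta=(\varepsilon/NM)^A$ with a large enough universal $A$ makes $\delta\le\varepsilon/32$.

### B. The complete sequence

Apply this reduction to step 1, which gives a subspace $W_{\rm in}$. Apply it also to each lane in step 3, which gives $W_{\rm out}=\bigoplus_kW_k$. These subspaces contain $\phi$ and the $\phi^{(k)}$, respectively.

Since $\sum_k\sigma_k\le\bar\sigma+M$, Eq. (21) bounds the total frame size in either step, and the dimension of $SW_{\rm in}+W_{\rm out}$, by

$$
C(\bar\sigma\Lambda^{5/2}+M\Lambda^4)\le C'M\varepsilon^{-3/2}\ln^4(NM/\varepsilon).
$$

Take $L$ at least this large, and choose an isometry $\iota$ from $SW_{\rm in}+W_{\rm out}$ into $\mathbb C^L$.

A first pulse maps the initial orbital to $\iota S\phi$. Lemma 1 then implements the truncated step 1 on $\iota SW_{\rm in}$, followed by the truncated step 3 on $\iota W_{\rm out}$. Step 2 is contained in this choice of embeddings. A last pulse sends $\iota\phi^{(k)}$ to $e^{i(\arg c_k)/N}|k\rangle$.

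To evaluate the overlap, evolve the initial state forward through step 1 and the target backward through step 3. Each differs from its ideal counterpart by at most $\delta$. For the target, this holds because the lanes are orthogonal and $\sum_kw_k=1$.

Allow a total error $\varepsilon/16$ for the pulses. The final overlap then has modulus at least

$$
1-\frac{3\varepsilon}8-2\delta-\frac\varepsilon{16}\ge1-\frac\varepsilon2 ,
$$

so the fidelity is at least $1-\varepsilon$. Replacing 288 by 300 in Eq. (18) leaves time for the pulses. This proves part (a).

### C. Analysis of the preparation time: a lower bound

Let $\psi$ evolve from $u_0^{\otimes N}$ under Eq. (6), with any $L$ and any $h(t)$. Measure time by $\tau=U(N-1)t$. We show that depleting the condensate takes a time of order $\ln N$. Spreading over the $M$ orbitals then takes a further time of order $\ln M$.

*Depletion.* We follow Pickl's counting method [23], keeping the constants explicit. Let $u$ solve $i\dot u=[h+U(N-1)D]u$ with $u(0)=u_0$, where $D={\rm diag}(|u_x|^2)$. In this subsection $p=|u\rangle\langle u|$ and $q=1-p$. The depleted fraction $\alpha=\|q_1\psi\|^2$ obeys

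$$
\left|\frac{d\alpha}{d\tau}\right|=2\left|{\rm Im}\langle\psi|p_1(P_{12}-D_1)q_1|\psi\rangle\right| .
$$

Insert $p_2+q_2$ on both sides of $P_{12}-D_1$. Four terms result.

- The term with $p_2$ on both sides vanishes, because $p_2P_{12}p_2=D_1p_2$.
- The term $\langle p_1q_2P_{12}q_1p_2\rangle$ is real, by exchange symmetry.
- The term with $q_2$ on both sides has modulus at most $\|p_1q_2\psi\|\,\|q_1q_2\psi\|\le\alpha/2$, because $\|P_{12}-D_1\|\le1$.
- The last term is $\langle A_2\psi|q_1\psi\rangle$, where $A_j=q_1q_j(P_{1j}-\frac12)p_1p_j$ and $\|A_j\|\le\frac12$.

In the last term, symmetry lets us replace $A_2$ by the mean of $A_2,\dots,A_N$. For $j\ne j'$,

$$
|\langle A_j\psi|A_{j'}\psi\rangle|=|\langle A_jq_{j'}\psi|A_{j'}q_j\psi\rangle|\le\alpha/4 .
$$

That term is therefore at most $\frac12\sqrt{\alpha\,[\alpha+1/(N-1)]}$ in modulus. Altogether $d\alpha/d\tau\le2\alpha+1/[2(N-1)]$, which integrates to

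$$
\alpha(\tau)\le\frac{e^{2\tau}-1}{4(N-1)} .
\tag{25}
$$

*Spreading.* For any vector $\Xi$ of $N$ labeled atoms, not necessarily symmetric, let $Z(\Xi)$ be the sum of its Schmidt coefficients between atom 1 and the rest. This is a norm, and it is invariant under product unitaries across that cut. The estimate below is of the type used to bound the growth of the Rényi entropy of order one half [24].

With $\Gamma={\rm diag}(e^{2\pi ix/L})$ we have

$$
P_{1j}=\frac1L\sum_{m=0}^{L-1}\Gamma_1^m\,\Gamma_j^{-m},
$$

so $Z(P_{1j}\Xi)\le Z(\Xi)$. The terms of $H$ other than $U\sum_jP_{1j}$ generate product unitaries. In their interaction picture, the Dyson series gives

$$
Z(\Xi(\tau))\le e^{\tau-\tau'}Z(\Xi(\tau'))\qquad(\tau\ge\tau').
\tag{26}
$$

The Schmidt coefficients of the target are $\sqrt{w_k}$, so $|\langle\Psi_c|\Xi\rangle|\le\sqrt w\,Z(\Xi)$.

*Combining the two estimates.* Let $\tau$ be the final time. At any $\tau'\le\tau$, split $\psi=q_1\psi+p_1\psi$. The first part has norm $\sqrt{\alpha(\tau')}$. The second is a product across the cut, so it has $Z\le1$. Evolving both parts to the final time gives

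$$
\sqrt F\le\sqrt{\alpha(\tau')}+\sqrt w\,e^{\tau-\tau'} .
\tag{27}
$$

Put $\Delta=\sqrt F-\sqrt w>0$, and define $\tau_0$ by $e^{2\tau_0}=1+(N-1)\Delta^2$. By Eq. (25), $\sqrt\alpha\le\Delta/2$ up to time $\tau_0$. If $\tau\le\tau_0$, then Eq. (27) with $\tau'=\tau$ would give $\Delta\le\Delta/2$. Hence $\tau>\tau_0$.

Taking $\tau'=\tau_0$ now yields $\sqrt w\,e^{\tau-\tau_0}\ge\sqrt F/2$. Since $e^{2\tau_0}\ge N\Delta^2$,

$$
e^{2\tau}\ge\frac{NF\Delta^2}{4w}.
$$

This proves part (b).

For $F\ge0.9$ and $w\le1/2$ we have $F\Delta^2/4>1/80$, which gives the left side of Eq. (4). In this range $\tau_0$ also exceeds a positive constant. The order $\ln(NM)/(UN)$ therefore holds uniformly, including for small $NM$.

The bounds also match in order for the weighted state that Humphreys et al. [1] proposed for multiphase estimation. That state has $w=1/(1+\sqrt{M-1})\le\min(1/2,M^{-1/2})$.

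## VI. Conclusions

Phase imprints and a common barrier height suffice to prepare multiwell NOON states with arbitrarily high fidelity, for every atom number and every number of branches. For the balanced state the optimal time is $\Theta(\ln(NM)/(UN))$. The protocol beats a cascade of splittings because it pays the $\ln N$ cost of leaving and restoring a condensate only once. Doubling the number of branches requires only one more doubling of the center-of-mass width, which takes a time of order $1/(UN)$.

The result measures the time demanded by the interaction, under two assumptions. The one-body pulses are arbitrarily fast and accurate; bounded tunneling would add transport times that we have not treated. The construction also uses auxiliary wells, although the lower bound holds with or without them. It remains open whether exactly $M$ wells allow the same scaling. The sharp prefactor is also open, since the two sides of Eq. (4) differ asymptotically by a factor of 40.
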